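\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ch}[1]{\tilde\chi^{(#1)}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Symmetric powers and the Ising susceptibility]{Symmetric powers in the differential equations of the Ising susceptibility}
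\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $n$-particle terms of the susceptibility of the square-lattice Ising model.
We prove that, for every $n$, some linear differential operator with rational function coefficients sends the $n$-th term to the $(n-1)$-th power of the complete elliptic integral of the first kind.
This settles a 2009 conjecture of Bostan, Boukraa, Guttmann, Hassani, Jensen, Maillard and Zenine: the minimal differential operator of the $n$-th term has a left factor equivalent to the $(n-1)$-th symmetric power of the operator of the elliptic integral $E$.
The statement had been observed on series expansions for $n\le 6$.
The proof combines a parity argument for holomorphic forms with the computation of the leading logarithm at the critical temperature.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Our main result}
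Let $0<w<1/4$. To an angle $\phi$ we attach the number $\gamma>0$ defined by
\begin{equation}\label{eq:dispersion}
 2\cosh\gamma+2\cos\phi=\frac1w .
\end{equation}
For $n\ge1$, the \emph{$n$-particle term} of the Ising susceptibility is
\begin{equation}\label{eq:def}
 \ch n(w)\coloneqq\frac1{n!}\int_{[0,2\pi]^{n-1}}
 \frac{\coth\frac{\gamma_1+\dots+\gamma_n}{2}}{\prod_{j=1}^n\sinh\gamma_j}\;
 \prod_{i<j}\left(\frac{\sin\frac{\phi_i-\phi_j}{2}}{\sinh\frac{\gamma_i+\gamma_j}{2}}\right)^{2}
 \;\prod_{j=1}^{n-1}\frac{d\phi_j}{2\pi},
\end{equation}
where $\phi_n=-(\phi_1+\dots+\phi_{n-1})$ and $\gamma_j$ is attached to $\phi_j$.
We will compare these functions with the complete elliptic integrals of modulus $4w$, normalized as
\[
 K\coloneqq{}_2F_1\big(\tfrac12,\tfrac12;1;16w^2\big),\qquad
 E\coloneqq{}_2F_1\big(-\tfrac12,\tfrac12;1;16w^2\big).
\]
The first two terms have classical closed forms (see \cite{WMTB76,Ni99,Ni00}), which read
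\begin{equation}\label{eq:small}
 \ch1=\frac{2w}{1-4w},\qquad
 \ch2=\frac{1-8w^2}{12(1-16w^2)}\,E-\frac1{12}\,K .
\end{equation}
Thus $\ch1$ and $\ch2$ are homogeneous polynomials in $K$ and $E$, of degrees $0$ and $1$.
The next terms are much more complicated. Our main result says that a homogeneous polynomial of degree $n-1$ can nevertheless be recovered from $\ch n$ by differentiation.

Let $\cD\coloneqq\Q(w)\langle d/dw\rangle$ be the ring of linear differential operators with rational function coefficients.
Two operators $L,L'$ are \emph{equivalent} if the left modules $\cD/\cD L$ and $\cD/\cD L'$ are isomorphic.
Let $L_E$ be the second-order operator annihilating $E$, and let $\Sym^m(L_E)$ be its $m$-th symmetric power, that is, the operator of order $m+1$ annihilating all products of $m$ solutions of $L_E$.
Finally, let $L_n\in\cD$ be the monic operator of least order annihilating $\ch n$.

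\begin{theorem}\label{thm:main}
For every $n\ge1$, there is an operator $D_n\in\cD$ such that
\[
 D_n\,\ch n=K^{n-1}.
\]
Consequently, $L_n=S_nR_n$ in $\cD$, where $S_n$ is equivalent to $\Sym^{n-1}(L_E)$.

Moreover, let $n\ge2$ and $w_0\in\{0,\frac14,-\frac14,\infty\}$.
The highest power of the logarithm in the local solutions of $L_n$ at $w_0$ is exactly $n-1$, while the local solutions of $R_n$ only involve powers at most $n-2$.
In particular, no factor of $R_n$ is equivalent to $\Sym^{n-1}(L_E)$.
\end{theorem}

The existence of the left factor $S_n$ for all $n$ is the conjecture of \cite{BBG09}.
The computations behind that conjecture use ``depleted'' series such as $\ch5-\frac12\ch3+\frac1{120}\ch1$, and these are covered as well.

\begin{corollary}\label{cor:depleted}
Let $f=\sum_{j=1}^n r_j\,\ch j$, with $r_j\in\Q(w)$ and $r_n\neq0$.
Then $K^{n-1}\in\cD f$, and the minimal operator of $f$ has a left factor equivalent to $\Sym^{n-1}(L_E)$.
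\end{corollary}

One ingredient of the proof is the following estimate at the critical point $w=1/4$.

\begin{proposition}\label{prop:critical}
For every $n\ge2$, there is a constant $A_n$ such that, as $w$ increases to $1/4$,
\[
 \ch n(w)=\frac{A_n}{1-4w}-\frac{1+o(1)}{8\,(n-1)!}\left(\frac1{2\pi}\log\frac1{1-4w}\right)^{n-1}.
\]
\end{proposition}

\begin{remark}
For even $n$, the function $\ch n$ is an even power series in $w$, and $L_n$ is often written in the variable $w^2$.
Averaging $D_n$ with its image under $w\mapsto-w$ gives the factorization in that variable too.
\end{remark}

\begin{remark}
We do not determine the order of $R_n$ or its factorization.
In particular, we make no claim about the other conjectured property of these operators, namely that $L_n$ is a right factor of $L_{n+2}$.
\end{remark}

\subsection{Motivation: the susceptibility of the Ising model}
Consider the isotropic Ising model on $\mathbb Z^2$ with coupling $J$ and inverse temperature $\beta$. Set $s=\sinh(2\beta J)$ and $w=s/(2+2s^2)$, so that the critical temperature corresponds to $w=1/4$.
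The free energy and the spontaneous magnetization have closed forms, but none is known for the zero-field susceptibility $\chi$.
Wu, McCoy, Tracy and Barouch \cite{WMTB76} wrote $\chi$ as an infinite sum of multiple integrals. In the form given by Nickel \cite{Ni99,Ni00}, it reads
\[
 \beta^{-1}\chi=
 \begin{cases}
 s^{-1}(1-s^4)^{1/4}\,\sum_{n\text{ odd}}\ch n(w)&\text{if }s<1,\\[2pt]
 (1-s^{-4})^{1/4}\,\sum_{n\text{ even}}\ch n(w)&\text{if }s>1.
 \end{cases}
\]
The terms $\ch n$ have since been the main tool for studying $\chi$; see for instance \cite{ONGP01}.
We take \eqref{eq:def} as our definition, and use nothing else about the model.

\subsection{What series expansions have shown}
Zenine, Boukraa, Hassani and Maillard found operators of orders $7$ and $10$ for $\ch3$ and $\ch4$ from long series expansions \cite{ZBHM04,ZBHM05a}. They also described the singular behavior of these two functions \cite{ZBHM05b}.
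These operators have left factors equivalent to the symmetric square and the symmetric cube of $L_E$.

For $n=5$, an operator of order $33$ was obtained modulo a prime in \cite{BGH08}.
The symmetric fourth power was detected in \cite{BBG09}, where the general conjecture is stated, and the operator was later reconstructed in exact arithmetic \cite{NJB10}.
For $n=6$, the symmetric fifth power was found modulo a prime in \cite{BHJ10}.
Each of these cases required a separate large computation. We are not aware of any verification for $n\ge7$, or of an earlier argument for general $n$.

Our proof does not compute $L_n$.
It views $\ch n$ as a period of a family of algebraic varieties, a point of view stressed in \cite{BBH09}.
It then uses the classical fact that Hodge numbers constrain the Jordan blocks of local monodromy \cite{Ka70,Sc73,SZ85}.
The key observation is that the integrand of \eqref{eq:def} lies in an eigenspace of a finite symmetry group that contains only one holomorphic form, up to scalars.
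This leaves room for just one Jordan block of size $n$, and that block comes from $K^{n-1}$.

\subsection{Notation and terminology}
A \emph{module} is a left $\cD$-module of finite dimension over $\Q(w)$.
We write $\cM^\nabla$ for the complex vector space of horizontal sections of a module $\cM$ near a generic base point. It has the same dimension as $\cM$ and carries the monodromy representation.
Given a point $w_0$ of the projective line, $N$ denotes the logarithm of the unipotent part of the monodromy around $w_0$.

If $L$ has regular singularities, its solution space is dual to $(\cD/\cD L)^\nabla$.
Hence $N^k=0$ on $(\cD/\cD L)^\nabla$ if and only if the local solutions of $L$ at $w_0$ only involve powers of the logarithm smaller than $k$.

Finally, $\cK_m$ is the $\Q(w)$-span of the functions $K^{m-j}E^j$, $0\le j\le m$.

\subsection{Outline of the paper}
Section~\ref{sec:examples} illustrates the argument for $n=2$ and $n=3$.
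In Section~\ref{sec:periods} we write $\ch n$ and $K^{n-1}$ as integrals of two algebraic forms over the same cycle.
Section~\ref{sec:rank} contains the parity argument and its consequence for the monodromy.
Proposition~\ref{prop:critical} is proved in Section~\ref{sec:critical}, independently of the previous sections.
The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:depleted} are completed in Section~\ref{sec:proof}.

\section{Two small cases}\label{sec:examples}

\subsection{Two particles}
For $n=2$ we have $\phi_2=-\phi_1$ and $\gamma_2=\gamma_1$, so that
\[
 \ch2=\frac1{4\pi}\int_0^{2\pi}\frac{\sin^2\phi\,\cosh\gamma}{\sinh^5\gamma}\,d\phi .
\]
This is an integral on the elliptic curve \eqref{eq:dispersion}, in agreement with \eqref{eq:small}.
Put $z=16w^2$ and $\lambda=\log\frac1{1-z}$. As $z\to1$,
\[
 K=\frac\lambda\pi+O(1),\qquad E=\frac2\pi+\frac{(1-z)\lambda}{2\pi}+O(1-z).
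\]
The logarithmic term of $\ch2$ is therefore $\big(\frac1{48\pi}-\frac1{12\pi}\big)\lambda=-\frac{\lambda}{16\pi}$, as stated in Proposition~\ref{prop:critical}.

\subsection{Three particles}
For $n=3$ we integrate on a surface with three commuting involutions, each of which changes the sign of one $\gamma_j$.
A holomorphic $2$-form that is even in $\gamma_3$ comes from the product of two elliptic curves, so it is a multiple of
\[
 \frac{d\phi_1\,d\phi_2}{\sinh\gamma_1\sinh\gamma_2}.
\]
The integral of this form is $(4\pi wK)^2$. The same holds for $\gamma_1$ and $\gamma_2$.

We have no such description of the forms that are odd in each $\gamma_j$. These forms, however, change sign when the three $\gamma_j$ change sign together. The integrand of $\ch3$ does not, thanks to the factor $\coth$.
They can therefore be discarded, and the symmetry in the three particles leaves a single form.
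We will see that the term $\log^2(1-4w)$ in $\ch3$ can then only come from $K^2$.

\section{The integrals as periods}\label{sec:periods}

\subsection{The elliptic curve}
Setting $x=e^{i\phi}$ and $y=e^{-\gamma}$ turns \eqref{eq:dispersion} into
\begin{equation}\label{eq:curve}
 x+\frac1x+y+\frac1y=\frac1w .
\end{equation}
Let $z\coloneqq(y^{-1}-y)/2$, which equals $\sinh\gamma$. Then $(xz)^2=\Delta(x)$, where
\[
 \Delta(x)\coloneqq\tfrac14\big((x^2-x/w+1)^2-4x^2\big).
\]
For $w\notin\{0,\pm\frac14,\infty\}$, this quartic has four distinct nonzero roots.
The smooth projective model $C$ of \eqref{eq:curve} thus has genus one, with holomorphic form $\nu\coloneqq dx/(xz)$.
On the cycle $|x|=1$, $0<y<1$, we have
\begin{equation}\label{eq:K}
 \frac1{2\pi i}\oint\nu=\int_0^{2\pi}\frac{d\phi}{2\pi\sinh\gamma}
 =\int_{[0,2\pi]^2}\frac{2w}{1-2w\cos\phi-2w\cos\psi}\,\frac{d\phi\,d\psi}{(2\pi)^2}=2wK .
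\end{equation}
Let $\cV\coloneqq H^1_{\dR}(C/\Q(w))$, with its Gauss--Manin connection.

\begin{lemma}\label{lem:elliptic}
Let $m\ge0$.
\begin{enumerate}
\item[(i)] The monodromy representation of $\Sym^m\cV$ is irreducible, and $N^m\neq0$ on it at each of the points $0,\pm\frac14,\infty$.
\item[(ii)] The modules $\Sym^m\cV$, $\cK_m$ and $\cD/\cD\Sym^m(L_E)$ are isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $K$ satisfies a second-order equation. It satisfies no first-order one, since it grows logarithmically at $1/4$.
As $E=(1-16w^2)(K+wK')$, we get $\cD K=\cK_1$, of dimension $2$.
By \eqref{eq:K}, integration over the cycle maps $\cV$ onto $\cK_1$, so $\cV\simeq\cK_1$.

The equation of $K$ is singular only at the four points of (i), and at each of them its two exponents are equal integers. The four local monodromies are therefore unipotent and nontrivial.
The one at $0$ fixes $K$ and the one at $1/4$ does not, so they generate a Zariski dense subgroup of $\mathrm{SL}_2(\C)$. This gives (i).

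Multiplication is a surjection from the irreducible module $\Sym^m\cK_1$ onto $\cK_m\neq0$, hence an isomorphism.
In particular $\cK_m=\cD E^m$ has dimension $m+1$, and the minimal operator of $E^m$ is $\Sym^m(L_E)$.
\end{proof}

\subsection{A variety and two forms}
From now on $n\ge2$.
Let $U$ be the affine variety over $\Q(w)$ whose points are the $n$-tuples of solutions $(x_j,y_j)$ of \eqref{eq:curve}, with nonzero coordinates, such that
\[
 x_1\cdots x_n=1,\qquad y_iy_j\neq1\quad(1\le i\le j\le n),\qquad y_1\cdots y_n\neq1 .
\]
Since $y_j^2\neq1$, it is \'etale over the torus $x_1\cdots x_n=1$. It is therefore smooth of dimension $n-1$.
Let
\[
 \varpi\coloneqq\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_{n-1}}{x_{n-1}} .
\]
A permutation of the $n$ indices multiplies $\varpi$ by its sign.
We consider the following regular $(n-1)$-forms on $U$:
\begin{gather*}
 \omega\coloneqq\frac{1+y_1\cdots y_n}{1-y_1\cdots y_n}\;
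 \prod_{i<j}\frac{(2-x_i/x_j-x_j/x_i)\,y_iy_j}{(1-y_iy_j)^2}\;\frac{\varpi}{z_1\cdots z_n},\\
 \eta_j\coloneqq\frac{\varpi}{\prod_{i\neq j}z_i},\qquad \eta\coloneqq\eta_1+\dots+\eta_n .
\end{gather*}
Let $p_j\colon U\to C^{n-1}$ be the map that forgets the $j$-th point. Up to sign, $\eta_j$ is the pullback by $p_j$ of the product of $n-1$ copies of $\nu$.

For $0<w<1/4$, the conditions $|x_j|=1$ and $0<y_j<1$ define a compact torus $\Gamma_w$ in the fiber $U_w$, which varies continuously with $w$.
The map
\[
 \ell\colon\alpha\longmapsto(2\pi i)^{1-n}\int_{\Gamma_w}\alpha
\]
is $\cD$-linear on $H^{n-1}_{\dR}(U/\Q(w))$.
Any $n-1$ of the angles are coordinates on $\Gamma_w$, so \eqref{eq:def} and \eqref{eq:K} give
\begin{equation}\label{eq:periods}
 \ell[\omega]=n!\,\ch n,\qquad \ell[\eta]=n\,(2wK)^{n-1}.
\end{equation}

\subsection{Symmetries}
The group $G\coloneqq\mathfrak S_n\times\{1,\iota\}$ acts on $U$. Here $\mathfrak S_n$ permutes the points, and $\iota$ replaces every $y_j$ by $1/y_j$.
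Let $\theta$ be the character of $G$ given by
\[
 \theta(\sigma)=\sgn(\sigma)\quad(\sigma\in\mathfrak S_n),\qquad\theta(\iota)=(-1)^{n-1},
\]
and let $\cH$ be the $\theta$-eigenspace of $H^{n-1}_{\dR}(U/\Q(w))$. It is a module, since $G$ commutes with the connection.

\begin{lemma}\label{lem:submodules}
The modules $\cM\coloneqq\cD[\omega]$ and $\cS\coloneqq\cD[\eta]$ are contained in $\cH$.
Moreover, $\cS$ is isomorphic to $\Sym^{n-1}\cV$.
\end{lemma}

\begin{proof}
Both $\omega$ and $\eta$ are products of $\varpi$ by symmetric functions of the $n$ points, so they transform by the sign under $\mathfrak S_n$.
The involution $\iota$ changes the sign of each $z_j$ and of the first fraction in $\omega$. It fixes $\varpi$ and each $y_iy_j/(1-y_iy_j)^2$.
It therefore multiplies $\omega$ by $(-1)^{n+1}$ and $\eta$ by $(-1)^{n-1}$. This proves the first claim.

By the K\"unneth formula, $\cV^{\otimes(n-1)}$ is a submodule of $H^{n-1}_{\dR}(C^{n-1}/\Q(w))$.
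The class $[\eta]$ is the image of the symmetric tensor $[\nu]^{\otimes(n-1)}$ under a signed sum of the morphisms $p_j^*$.
By Lemma~\ref{lem:elliptic}, the symmetric tensors form an irreducible module, so $\cS$ is either zero or isomorphic to it.
It is not zero, by \eqref{eq:periods}.
\end{proof}

\section{Holomorphic forms and monodromy}\label{sec:rank}

\subsection{The parity argument}
Fix a generic value of $w$ in $(0,1/4)$.
We say that a rational $(n-1)$-form on $U_w$ is \emph{holomorphic} if it is regular on a smooth projective model of $U_w$.
For forms of top degree, this is equivalent to square integrability. In particular, it does not depend on the model, and it is preserved by birational automorphisms.

\begin{lemma}\label{lem:parity}
The holomorphic forms on which $G$ acts by $\theta$ are the multiples of $\eta$.
\end{lemma}

\begin{proof}
The form $\eta$ is holomorphic, being a sum of pullbacks of holomorphic forms.
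If $n=2$, then $x_2=1/x_1$, and the condition $y_1y_2\neq1$ forces $y_2=y_1$. So $U_w$ is an open subset of $C$ and the claim is clear.

Let $n\ge3$. On the torus $x_1\cdots x_n=1$, the functions $\Delta(x_1),\dots,\Delta(x_n)$ have nonempty reduced zero divisors, no two of which share a component.
They are thus multiplicatively independent modulo squares.
Hence $U_w$ is irreducible, and its function field is a Galois extension of that of the torus with group $(\mathbb Z/2)^n$.
This group is generated by the involutions $\iota_j\colon y_j\mapsto1/y_j$, and $\iota=\iota_1\cdots\iota_n$.

Let $\alpha$ be a holomorphic form with $\iota^*\alpha=(-1)^{n-1}\alpha$. Decompose it into joint eigenvectors of $\iota_1,\dots,\iota_n$.
Each component $\alpha'$ is holomorphic and satisfies $\iota^*\alpha'=(-1)^{n-1}\alpha'$.
If $\alpha'\neq0$, its $n$ eigenvalues cannot all be $-1$, since their product would be $(-1)^n$.
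So $\alpha'$ is fixed by some $\iota_j$.

The field fixed by $\iota_j$ is generated by the $x_i$ and $y_i$ with $i\neq j$; it is the function field of $C^{n-1}$, embedded by $p_j$.
Thus $\alpha'=p_j^*\beta$ for a rational form $\beta$ on $C^{n-1}$.
The form $\beta$ is square integrable because $\alpha'$ is, so it is a multiple of the product of the forms $\nu$.
This shows that $\alpha$ is a linear combination of $\eta_1,\dots,\eta_n$.

These $n$ forms are linearly independent, because they belong to distinct characters of $(\mathbb Z/2)^n$.
The group $\mathfrak S_n$ permutes them, up to the sign character.
The only combinations that transform by the sign are therefore the multiples of their sum.
\end{proof}

\subsection{Jordan blocks of maximal size}
We use the following standard results. Part (a) is in \cite{De70,Ka70} and part (b) in \cite[\S3.2]{De71}. Part (c) is due to Schmid \cite{Sc73} for projective varieties and to Steenbrink and Zucker \cite{SZ85} in general; see also \cite[Chapter~14]{PS08}.

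\begin{theorem}\label{thm:hodge}
Let $X$ be a smooth quasi-projective variety of dimension $d$ over $\C(w)$, with an action of a finite group. Let $H$ be the eigenspace of $H^d_{\dR}(X/\C(w))$ for a character with values $\pm1$.
For generic $w$, let $H_w$ be the corresponding eigenspace of $H^d(X_w,\C)$.
\begin{enumerate}
\item[(a)] The connection on $H$ has regular singularities and quasi-unipotent local monodromies. Its horizontal sections form the local system of the $H_w$.
\item[(b)] The space $H_w$ carries a mixed Hodge structure whose types $(p,q)$ satisfy $0\le p,q\le d$ and $p+q\ge d$. Its Hodge number $h^{d,0}$ is the dimension of the corresponding eigenspace of holomorphic $d$-forms on $X_w$.
\item[(c)] At every point $w_0$, the space $H^\nabla$ carries a limit mixed Hodge structure for which $N$ is a morphism of type $(-1,-1)$. For each $p$, the space $\Gr_F^p$ of this structure has the same dimension as $\Gr_F^pH_w$.
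\end{enumerate}
\end{theorem}

The versions for an eigenspace follow from the usual ones, since the eigenspace is a direct summand, defined over $\Q$, of the variation of mixed Hodge structure.

\begin{proposition}\label{prop:rank}
At each of the points $0,\pm\frac14,\infty$, we have $N^n=0$ on $\cH^\nabla$, and
\[
 N^{n-1}\cH^\nabla=N^{n-1}\cS^\nabla
\]
is a line.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:hodge} to $U$ and $\theta$, with $d=n-1$.
By (b), the only possible type with $p=0$ is $(0,d)$. Hodge symmetry and Lemma~\ref{lem:parity} then give
\[
 \dim\Gr_F^0H_w=h^{0,d}=h^{d,0}=1 .
\]
Let $\cH^\nabla=\bigoplus I^{p,q}$ be Deligne's bigrading of the limit mixed Hodge structure.
By (c), only indices $0\le p\le n-1$ occur, the space $\bigoplus_qI^{0,q}$ is a line, and $N$ maps $I^{p,q}$ into $I^{p-1,q-1}$.
Hence $N^n=0$, and the image of $N^{n-1}$ lies in that line.
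On the other hand, $N^{n-1}\cS^\nabla\neq0$ by Lemmas~\ref{lem:elliptic} and~\ref{lem:submodules}.
\end{proof}

\section{The behavior at the critical point}\label{sec:critical}

In this section we prove Proposition~\ref{prop:critical}. Put
\[
 \mu\coloneqq\sqrt{(1-4w)/w},\qquad\Lambda\coloneqq\log(1/\mu),
\]
and assume that $\mu$ is small. Equation \eqref{eq:dispersion} becomes
\begin{equation}\label{eq:mass}
 4\sinh^2(\gamma/2)=\mu^2+4\sin^2(\phi/2).
\end{equation}
Let $F$ be the integrand in \eqref{eq:def}, so that $n!\,(2\pi)^{n-1}\ch n=\int F\,d\phi$.
The integral is over the torus $\sum_j\phi_j\equiv0\pmod{2\pi}$, and $d\phi$ is Lebesgue measure in any $n-1$ of the angles.
We take $\phi_j\in[-\pi,\pi]$ and set
\[
 e_j\coloneqq\sqrt{\phi_j^2+\mu^2},\qquad e\coloneqq\sum_je_j,\qquad r\coloneqq\max_j|\phi_j|,\qquad
 u_{ij}\coloneqq\frac{\phi_i-\phi_j}{e_i+e_j}.
\]
Note that $|u_{ij}|\le1$. We will compare $F$ with
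\[
 F_0\coloneqq\frac{2}{e\,e_1\cdots e_n}\prod_{i<j}u_{ij}^2 .
\]
All implied constants depend on $n$ only.

\subsection{Expansion of the integrand}

\begin{lemma}\label{lem:integrand}
We have $F=O\big(1/(e\,e_1\cdots e_n)\big)$ everywhere. For $r\le1/n$,
\[
 F=F_0\,\big(1+P+O(e^4)\big),
\]
where $P=P(\phi_1,\dots,\phi_n;\mu)$ is continuous on $\R^n\times[0,\infty)$, symmetric in the $\phi_j$ and homogeneous of degree $2$. It satisfies
\[
 P(q,-q,0,\dots,0;0)=-q^2/4 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mass}, the ratio $\gamma_j/e_j$ is bounded above and below, and
\[
 \Big|\sin\frac{\phi_i-\phi_j}2\Big|\le\Big|\sin\frac{\phi_i}2\Big|+\Big|\sin\frac{\phi_j}2\Big|
 \le\sinh\frac{\gamma_i}2+\sinh\frac{\gamma_j}2\le\sinh\frac{\gamma_i+\gamma_j}2 .
\]
This gives the first bound.

Expanding \eqref{eq:mass} gives $\gamma_j^2=e_j^2-(e_j^4+\phi_j^4)/12+O(e_j^6)$. Therefore
\[
 \gamma_j=e_j\big(1-a_j+O(e_j^4)\big),\qquad a_j\coloneqq\frac{e_j^4+\phi_j^4}{24\,e_j^2}.
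\]
The three kinds of factors of $F$ then expand as
\begin{align*}
 \frac1{\sinh\gamma_j}&=\frac1{e_j}\Big(1+a_j-\frac{e_j^2}6+O(e^4)\Big),\\
 \coth\frac{\sum_j\gamma_j}2&=\frac2e\Big(1+\frac{\sum_je_ja_j}{e}+\frac{e^2}{12}+O(e^4)\Big),\\
 \frac{\sin\frac{\phi_i-\phi_j}2}{\sinh\frac{\gamma_i+\gamma_j}2}&=u_{ij}\big(1+b_{ij}+O(e^4)\big),
\end{align*}
where
\[
 b_{ij}\coloneqq\frac{e_ia_i+e_ja_j}{e_i+e_j}-\frac{(\phi_i-\phi_j)^2+(e_i+e_j)^2}{24}.
\]
The error terms are uniform, because $(\gamma_i+\gamma_j)/(e_i+e_j)$ and $\sum_j\gamma_j/e$ are weighted averages of the ratios $\gamma_j/e_j$.
Multiplying, we obtain the expansion with
\[
 P=\sum_j\Big(a_j-\frac{e_j^2}6\Big)+\frac{\sum_je_ja_j}{e}+\frac{e^2}{12}+2\sum_{i<j}b_{ij}.
\]
Since $0\le a_j\le e_j^2/12$, each term extends continuously to the points where some $e_j$ vanish.

At $(q,-q,0,\dots,0;0)$ we have $e_1=e_2=|q|$ and $a_1=a_2=q^2/12$, while $e_j=a_j=0$ for $j\ge3$.
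Hence $b_{12}=-q^2/4$, and all the other $b_{ij}$ vanish. The value of $P$ is
\[
 q^2\Big(-\frac16+\frac1{12}+\frac13-\frac12\Big)=-\frac{q^2}4.\qedhere
\]
\end{proof}

\subsection{Negligible contributions}
Let $\Pi$ be the hyperplane $\sum_j\phi_j=0$ of $\R^n$. The part $r\le1/n$ of the torus coincides with the part $r\le1/n$ of $\Pi$.

\begin{lemma}\label{lem:reduction}
There is a constant $A$ such that
\[
 \int F\,d\phi=A\mu^{-2}+\int_{\Pi\cap\{r\le1/n\}}F_0P\,d\phi+O(\Lambda^{n-2}).
\]
\end{lemma}

\begin{proof}
If $r>1/n$ on the torus, then at least two of the $|\phi_j|$ are larger than $1/n^2$. We eliminate one of these two angles.
The other one contributes $O(1)$, and each of the $n-2$ remaining ones contributes $\int_{-\pi}^\pi d\phi_j/e_j=O(\Lambda)$.
By Lemma~\ref{lem:integrand}, this region contributes $O(\Lambda^{n-2})$ to $\int F$.

Similarly, if $R\le r\le2R$ on $\Pi$, then at least two of the $|\phi_j|$ are larger than $R/n$. The same argument gives, for $R\ge\mu$,
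\begin{equation}\label{eq:shell}
 \int_{\Pi\cap\{R\le r\le2R\}}F_0\,d\phi=O\Big(R^{-2}\big(1+\log(R/\mu)\big)^{n-2}\Big).
\end{equation}
The region $r\le\mu$ contributes $O(\mu^{-2})$ to the integral of $F_0$.
Summing \eqref{eq:shell} over dyadic values of $R$ shows that $F_0$ is integrable on $\Pi$, and that
\[
 \int_{\Pi\cap\{r>1/n\}}F_0\,d\phi=O(\Lambda^{n-2}),\qquad
 \int_{\Pi\cap\{r\le1/n\}}F_0\,e^4\,d\phi=O(\Lambda^{n-2}).
\]
Finally, $F_0$ is homogeneous of degree $-n-1$ in $(\phi,\mu)$, so $\int_\Pi F_0\,d\phi=A\mu^{-2}$ for a constant $A$.
The claim now follows from the expansion in Lemma~\ref{lem:integrand}.
\end{proof}

\subsection{The leading logarithm}

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
It remains to estimate the integral of $F_0P$ in Lemma~\ref{lem:reduction}.
By symmetry, it is $n!/2$ times the integral over the sector
\[
 \Sigma\coloneqq\big\{\phi\in\Pi:\ r\le1/n,\ \min(|\phi_1|,|\phi_2|)\ge|\phi_3|\ge\dots\ge|\phi_n|\big\},
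\]
the ordering condition being empty if $n=2$.
On $\Sigma$, the numbers $e_1$, $e_2$ and $e$ are within bounded factors of each other. Since $P=O(e^2)$, the function
\[
 g\coloneqq F_0P\,e_2\cdots e_n=\frac{2P}{e\,e_1}\prod_{i<j}u_{ij}^2
\]
is bounded on $\Sigma$.

We use $\phi_2,\dots,\phi_n$ as coordinates. Fix their signs, in one of $2^{n-1}$ ways, and put
\[
 t_j\coloneqq\Lambda^{-1}\arsinh(|\phi_j|/\mu),\qquad\text{so that}\qquad|d\phi_j|/e_j=\Lambda\,dt_j .
\]
The integral becomes $\Lambda^{n-1}\int g\,dt$, over a domain contained in $[0,2]^{n-1}$.
For fixed $t_j>0$, we have $|\phi_j|\sim\frac12\mu^{1-t_j}$ as $\mu\to0$.
The indicator function of the domain therefore converges almost everywhere to that of the simplex
\[
 1>t_2>t_3>\dots>t_n>0,
\]
whose volume is $1/(n-1)!$.

Fix a point of this simplex. As $\mu\to0$, each of the ratios $\mu/|\phi_n|$ and $|\phi_{j+1}|/|\phi_j|$, for $2\le j<n$, tends to $0$. Also $\phi_1\sim-\phi_2$.
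It follows that
\[
 u_{ij}^2\to1,\qquad e_1\sim|\phi_2|,\qquad e\sim2|\phi_2|,\qquad P\sim-\phi_2^2/4,
\]
the last relation by continuity and homogeneity of $P$.
Thus $g\to-1/4$. By dominated convergence,
\[
 \int_{\Pi\cap\{r\le1/n\}}F_0P\,d\phi\;\sim\;-\frac{n!}2\cdot\frac{2^{n-1}}{4}\cdot\frac{\Lambda^{n-1}}{(n-1)!}.
\]
We divide by $n!\,(2\pi)^{n-1}$ and use $\mu^{-2}=\frac1{4(1-4w)}-\frac14$ and $\Lambda\sim\frac12\log\frac1{1-4w}$. This gives the proposition.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=1$ follows from \eqref{eq:small}, so let $n\ge2$.

\smallskip
\emph{Step 1: at $w=1/4$, we have $N^{n-1}\neq0$ on $\cM^\nabla$.}
By \eqref{eq:periods}, the module $\cD/\cD L_n\simeq\cD\ch n$ is a quotient of $\cM$.
Suppose that $N^{n-1}=0$ on $\cM^\nabla$, and put $\tau=1-4w$.
By Theorem~\ref{thm:hodge}(a), we can then write, for some integer $k\ge1$ and small $\tau>0$,
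\[
 \ch n-\frac{A_n}\tau=\sum_{j=0}^{n-2}f_j(\tau^{1/k})\,(\log\tau)^j,
\]
where the $f_j$ are convergent Laurent series.
As $\tau\to0$, such a function is either identically zero or asymptotic to $c\,\tau^a(\log\tau)^j$, with $c\neq0$, $a\in\Q$ and $j\le n-2$.
This contradicts Proposition~\ref{prop:critical}.

\smallskip
\emph{Step 2: the module $\cS$ is contained in $\cM$.}
By Step~1 and Proposition~\ref{prop:rank}, the spaces $N^{n-1}\cM^\nabla$ and $N^{n-1}\cS^\nabla$ are the same line.
So $\cM^\nabla\cap\cS^\nabla$ is a nonzero subrepresentation of $\cS^\nabla$, which is irreducible by Lemmas~\ref{lem:elliptic} and~\ref{lem:submodules}.
Hence $\cS^\nabla\subseteq\cM^\nabla$. The modules $\cM$ and $\cM+\cS$ then have the same dimension, so $\cS\subseteq\cM$.

In particular, $[\eta]=D[\omega]$ for some $D\in\cD$. Applying $\ell$ and using \eqref{eq:periods}, we get
\[
 n\,(2wK)^{n-1}=n!\,D\ch n .
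\]
This proves the first statement, with $D_n=(n-1)!\,(2w)^{1-n}D$.

\smallskip
\emph{Step 3: the factorization.}
The module $\cK_{n-1}$ is irreducible and contains $K^{n-1}$, so $\cK_{n-1}\subseteq\cD\ch n$.
The operators that send $\ch n$ into $\cK_{n-1}$ form a left ideal of $\cD$. It is principal; let $R_n$ be its monic generator.
The ideal contains $L_n$, so $L_n=S_nR_n$ for some $S_n\in\cD$. Then
\[
 \cD/\cD S_n\;\simeq\;\cD R_n/\cD L_n\;\simeq\;\cK_{n-1}.
\]
By Lemma~\ref{lem:elliptic}(ii), $S_n$ is equivalent to $\Sym^{n-1}(L_E)$.

\smallskip
\emph{Step 4: the logarithms.}
Consider one of the four points $w_0$.
The module $\cD/\cD L_n$ is a subquotient of $\cH$, on which $N^n=0$. It contains $\cK_{n-1}$, on which $N^{n-1}\neq0$. So the highest power of the logarithm for $L_n$ is $n-1$.

Since $\ell(\cS)=\cK_{n-1}$, the module $\cD/\cD R_n\simeq\cD\ch n/\cK_{n-1}$ is a quotient of $\cM/\cS$. On the latter, $N^{n-1}=0$ by Proposition~\ref{prop:rank}.
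This gives the bound for $R_n$. By Lemma~\ref{lem:elliptic}(i), it also rules out any factor of $R_n$ equivalent to $\Sym^{n-1}(L_E)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:depleted}]
We may assume $n\ge2$.
Let $Q$ be the monic operator of least order annihilating all the functions $r_j\ch j$ with $j<n$.
The module $\cD/\cD Q$ embeds in $\bigoplus_{j<n}\cD\ch j$. By Theorem~\ref{thm:main} and \eqref{eq:small}, we have $N^{n-1}=0$ on it at $w=1/4$.

We have $Qf=Q\,r_n\ch n$, and $r_n\ch n$ generates $\cD\ch n$. So $\cD\ch n/\cD Qf$ is a quotient of $\cD/\cD Q$.
As $N^{n-1}\neq0$ on $\cK_{n-1}$, the irreducible submodule $\cK_{n-1}$ of $\cD\ch n$ cannot embed in this quotient.
It is therefore contained in $\cD Qf\subseteq\cD f$.
The factorization follows as in Step~3 above.
\end{proof}

\end{document}
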